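# A short proof of the skyline Littlewood–Richardson rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Luoto, Mason and van Willigenburg gave Littlewood–Richardson rules for multiplying a Demazure atom, a Demazure character or a quasisymmetric Schur function by a Schur polynomial. We prove all three rules, with their original tableaux, from the basic properties of Demazure operators and the Jacobi–Trudi identity. The proof uses no insertion algorithm, jeu de taquin, Knuth relations, crystals or Bruhat order, and it does not assume the classical Littlewood–Richardson rule. It extends to permuted-basement atoms.

## 1. The theorem

### Polynomials

Fix $n$, and let $\gamma,\delta\in\mathbb N^n$ denote weak compositions. Write $\gamma^*$ for the reverse of $\gamma$, and $\gamma^+$ for $\gamma$ with its zeros deleted. Let $s_i$ exchange the indices $i$ and $i+1$, and put

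$$\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}},\qquad \theta_i=\pi_i-1 .$$

These operators commute with multiplication by symmetric polynomials, and $\pi_if$ is symmetric in $x_i,x_{i+1}$.

The Demazure atoms $\mathcal A_\gamma$ and Demazure characters $\kappa_\gamma$ are two homogeneous bases of $\mathbb Z[x_1,\dots,x_n]$ [LS, RS]. They satisfy $\mathcal A_\mu=\kappa_\mu=x^\mu$ for weakly decreasing $\mu$, and

$$\theta_i\mathcal A_\gamma=\begin{cases}\mathcal A_{s_i\gamma}&\text{if }\gamma_i>\gamma_{i+1},\\ 0&\text{if }\gamma_i=\gamma_{i+1},\end{cases}\qquad\quad \pi_i\kappa_\gamma=\kappa_{s_i\gamma}\quad\text{if }\gamma_i\ge\gamma_{i+1}.\tag{1}$$

The strict cases of (1) are the classical definition. The cases of equality follow from the braid relations. Indeed, if $w$ is shortest with $w\mu=\gamma$ and $\gamma_i=\gamma_{i+1}$, then $s_iw=ws_j$ for some $j$ with $\mu_j=\mu_{j+1}$. Hence $\theta_i\theta_w=\theta_w\theta_j$ and $\pi_i\pi_w=\pi_w\pi_j$, while $\pi_jx^\mu=x^\mu$.

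The paper [HLMW] works with skyline formulas for these same polynomials [HHL, Ma2]. We do not need those formulas. For a composition $\alpha$ with at most $n$ parts, the quasisymmetric Schur function is $\mathcal S_\alpha=\sum_{\gamma^+=\alpha}\mathcal A_\gamma$.

### Fillings

The *diagram* of $\delta$ consists of the cells $(p,k)$ with $1\le p\le n$ and $0\le k\le\delta_p$. Here $p$ is the row, counted from the top, and $k$ is the column. A *basement* is a list $b=(b_1,\dots,b_n)$ of distinct integers greater than $n$.

Let $\gamma\subseteq\delta$. A *filling* $T$ of shape $\delta/\gamma$ puts $b_p$ in the *basement cells* $(p,k)$ with $k\le\gamma_p$. It puts *entries* from $\{1,\dots,n\}$ in the other cells, so that rows weakly decrease.

For rows $i<j$, a *triple* consists of three cells of the diagram, of the form

- $\big((i,k),(j,k),(i,k-1)\big)$ if $\delta_i\ge\delta_j$ (type A), or
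- $\big((j,k+1),(i,k),(j,k)\big)$ if $\delta_i<\delta_j$ (type B).

A triple $(u,v,w)$ is a *coinversion* if $T(u)\le T(v)\le T(w)$. A filling is *semistandard* if it has no coinversion. Its *column word* lists the non-basement entries, reading the columns from right to left and each column from top to bottom.

Fix a partition $\lambda$ with $r\le n$ positive parts. An *LR filling of content $\lambda^*$* is a semistandard filling with entries in $\{1,\dots,r\}$ such that

- the entry $r+1-i$ occurs $\lambda_i$ times, for each $i$, and
- the column word is *contre-lattice*: every prefix contains at least as many letters $m+1$ as letters $m$, for $1\le m<r$.

Let $N^b_\lambda(\delta/\gamma)$ be the number of these fillings of shape $\delta/\gamma$.

**Theorem 1** ([HLMW, Theorems 4.1, 6.1 and 5.1]).

**(a)** For the basement $b_p=2n+1-p$,
$$\mathcal A_\gamma\, s_\lambda=\sum_\delta N^b_\lambda(\delta/\gamma)\,\mathcal A_\delta .$$

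**(b)** For the basement $b_p=n+p$,
$$\kappa_\gamma\, s_\lambda=\sum_\delta N^b_\lambda(\delta^*/\gamma^*)\,\kappa_\delta .$$

**(c)** Call two of the LR fillings in (a), of any shapes, equivalent if they have the same $\delta^+$ and the same set of non-basement entries in each column. Then $\gamma^+$ is constant on each class, so each class has a shape $\delta^+/\gamma^+$. We have
$$\mathcal S_\alpha\, s_\lambda=\sum_\beta C^\beta_{\alpha\lambda}\,\mathcal S_\beta ,$$
where $C^\beta_{\alpha\lambda}$ is the number of classes of shape $\beta/\alpha$.

The objects counted in (a), (b) and (c) are called LRS, LRK and LRC in [HLMW].

### Earlier work

The original proof of (a) transports the bijective proof of the classical Littlewood–Richardson rule through Mason's skyline insertion [Ma1]. It uses RSK, rectification, a Pieri rule obtained as in [HLMW0], and structural propositions on skyline fillings. Part (c) needs a further reshaping construction, and part (b) needs an additional bijection controlled by Bruhat order.

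Du, Jin and Lin [DJL] recently proved a Hall–Littlewood analogue by relating the coefficients to LLT polynomials. They recover these rules at $t=0$. Miller [Mi] obtained a different positive rule, valid for all permuted-basement atoms, using coloured vertex models and a Yang–Baxter equation. Positivity in that generality is due to Alexandersson and Sawhney [AS]. The positivity in (b) also has proofs by operators [Pu] and by Demazure crystals [Ko].

### What is new

Our contribution is an elementary proof of Theorem 1. It treats (a) and (b) together, in three steps.

1. A rule for multiplying by the elementary symmetric polynomial $e_d$ follows directly from (1) (Section 2).
2. Inverting a generating series gives a rule for the complete symmetric polynomial $h_d$. The unwanted terms of the Jacobi–Trudi determinant then cancel because the polynomials $h_d$ commute (Section 3). No involution on tableaux has to be constructed.
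3. The surviving terms are the LR fillings, because all the triple conditions amount to one rule about which row may overtake which (Section 4).

Part (c) follows quickly (Section 5). Section 6, which is not needed for Theorem 1, extends the skyline rule to all permuted basements. I have not found that extension in the literature.

Several ideas are borrowed. Moving a symmetric factor through Demazure operators is a standard device. Step 2 follows the operator viewpoint of Fomin and Greene [FG] and the first-violation arguments of Gasharov [Ga] and Stembridge [St]. The spacing property (4) below is Mason's non-attacking property [Ma1]. Lemma 6 is [HLMW, Proposition 3.1], and its proof uses the same two cases. For the decreasing basement, Lemma 5 is implicit in [HLMW]. All these statements are proved here.

## 2. Legal steps and multiplication by $e_d$

**Identify the cell $(p,k)$ with the integer $nk-p$.** The left neighbour of a cell $u$ is then $u-n$, and the column word reads cells in decreasing order.

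Say that row $p$ is *ahead of* row $q$ in $\gamma$, written $p\succ_\gamma q$, if its last cell is larger. Explicitly, this means that $\gamma_p>\gamma_q$, or that $\gamma_p=\gamma_q$ and $p<q$.

A *step* adds a cell $u$ to the end of a row $p$. In this step, $p$ *overtakes* exactly the rows whose last cell lies strictly between $u-n$ and $u$. The step is *legal* if it obeys the following rule.

> Row $p$ may overtake row $q$ only if $b_p<b_q$.

Let $V_d(\gamma)$ be the set of all $\delta=\gamma+\epsilon$, where $\epsilon\in\{0,1\}^n$ has $d$ ones, such that

$$q\succ_\gamma p\ \text{ and }\ p\succ_\delta q\quad\Longrightarrow\quad b_p<b_q .$$

In Sections 2–4, we take either $P_\gamma=\mathcal A_\gamma$ and $b_p=2n+1-p$, or $P_\gamma=\kappa_{\gamma^*}$ and $b_p=n+p$.

**Lemma 2.** $\displaystyle e_dP_\gamma=\sum_{\delta\in V_d(\gamma)}P_\delta$.

*Proof.* Reverse the compositions in the second case. The claims then read $e_d\mathcal A_\gamma=\sum\mathcal A_\delta$ and $e_d\kappa_\gamma=\sum\kappa_\delta$. The sums run over those $\delta=\gamma+\epsilon$ that satisfy, for all $p<q$, the respective conditions

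$$\text{(A)}\quad\gamma_p<\gamma_q\Rightarrow\delta_p<\delta_q,\qquad\qquad\text{(K)}\quad\gamma_p\le\gamma_q\Rightarrow\delta_p\le\delta_q .$$

We use induction on the number of pairs $p<q$ with $\gamma_p<\gamma_q$.

*Base case.* Let $\gamma$ be weakly decreasing, so that both left sides equal $\sum_\epsilon x^{\gamma+\epsilon}$. Call a maximal run of equal parts of $\gamma$ a *block*. Permutations within blocks divide the vectors $\gamma+\epsilon$ into orbits, and each orbit $O$ contains one weakly decreasing vector $\nu$. If $\eta\in O$ and $i,i+1$ lie in one block, then $\eta_i-\eta_{i+1}$ is $1$, $0$ or $-1$. Accordingly,

$$\pi_ix^\eta=x^\eta+x^{s_i\eta},\qquad \pi_ix^\eta=x^\eta,\qquad\text{or}\qquad \pi_ix^\eta=0.\tag{2}$$

Every $\eta\in O$ is reached from $\nu$ by exchanges of the first kind. So $\mathcal A_\eta=x^\eta$ by (1) and (2). Condition (A) is vacuous, and the claim for atoms follows.

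Condition (K) selects from $O$ the one vector $\delta$ that weakly increases on each block. By (1) and (2), $\kappa_\delta$ is a linear combination of the $x^\eta$ with $\eta\in O$, and $x^\nu$ has coefficient $1$. It is symmetric within each block, because $\kappa_\delta=\pi_i\kappa_{s_i\delta}$ whenever $i,i+1$ share a block. Hence $\kappa_\delta=\sum_{\eta\in O}x^\eta$, and the claim for characters follows.

*Inductive step.* Suppose the claims hold for $\gamma$, and that $\gamma_i>\gamma_{i+1}$. Every $\delta=\gamma+\epsilon$ has $\delta_i\ge\delta_{i+1}$. The conditions on $(s_i\gamma,s_i\delta)$ are those on $(\gamma,\delta)$, together with one more from the pair $(i,i+1)$. For (A) the extra condition is $\delta_i>\delta_{i+1}$. For (K) it is $\delta_i\ge\delta_{i+1}$, which is automatic. By (1), applying $\theta_i$, respectively $\pi_i$, to the claim for $\gamma$ therefore gives the claim for $s_i\gamma$. ∎

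## 3. From $e_d$ to $s_\lambda$

For $k\ge1$, define a linear operator $U_k$ by

$$U_kP_\gamma=\sum P_\delta ,$$

summed over all $\delta$ obtained from $\gamma$ by a legal step in column $k$. This operator raises degree by one and kills polynomials of degree less than $k-1$. So in any bounded range of degrees, the sums and products below are finite.

For a set $C=\{k_1<\dots<k_d\}$, put $U_C=U_{k_d}\cdots U_{k_1}$. We identify a symmetric polynomial with the operator of multiplication by it.

**Lemma 3.**

1. $U_kU_l=U_lU_k$ if $|k-l|\ge2$.
2. $h_d=\sum_{|C|=d}U_C$.
3. For fixed $k$, the operators $H^{<k}_d=\sum_{C\subseteq\{1,\dots,k-1\},\ |C|=d}U_C$ commute with one another.

*Proof.* (1) The legal steps in column $k$ depend only on which rows have length $k-1$ and which have length $k$. A step in column $l$ changes neither set. The same holds with $k$ and $l$ exchanged.

(2) Consider $d$ legal steps starting from $\gamma$, in weakly decreasing columns. No row grows twice. If two rows both grow, the one that is ahead moves first. Otherwise the two rows would have equal lengths and each would overtake the other, which is illegal. So the sequence is determined by its endpoint $\delta=\gamma+\epsilon$.

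Conversely, given $\epsilon$, let its rows grow in the order $\succ_\gamma$, leader first. The columns weakly decrease, and two growing rows never overtake each other. So the overtakings are exactly the pairs that $\succ_\gamma$ and $\succ_\delta$ order differently. The sequence is therefore legal if and only if $\delta\in V_d(\gamma)$.

Thus Lemma 2 says that

$$\sum_d e_dz^d=(1-zU_1)^{-1}(1-zU_2)^{-1}\cdots .$$

Replacing $z$ by $-z$ and inverting gives

$$\sum_d h_dz^d=\cdots(1+zU_2)(1+zU_1).$$

(3) Suppose that $\gamma\subseteq\delta$ and that all the added cells lie in columns less than $k$. By part 2, the coefficient of $P_\delta$ in $H_d^{<k}H_{d'}^{<k}P_\gamma$ equals its coefficient in $h_dh_{d'}P_\gamma$. For every other $\delta$ the coefficient is zero. In both cases it is symmetric in $d$ and $d'$. ∎

For a tuple $\mathbf C=(C_1,\dots,C_r)$ of finite sets of positive integers, put $U_{\mathbf C}=U_{C_r}\cdots U_{C_1}$. Call $\mathbf C$ *ballot* if

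$$|C_i\cap[k,\infty)|\ \ge\ |C_{i+1}\cap[k,\infty)|\qquad\text{for all }k\ge1\text{ and }1\le i<r.\tag{3}$$

**Proposition 4.** We have $s_\lambda=\sum U_{\mathbf C}$, summed over the ballot tuples with $|C_i|=\lambda_i$ for all $i$.

*Proof.* The Jacobi–Trudi identity $s_\lambda=\det(h_{\lambda_j-j+i})_{i,j=1}^r$ and Lemma 3(2) give

$$s_\lambda=\sum_{\mathbf C}\operatorname{sg}(\mathbf C)\,U_{\mathbf C}.$$

Here $\operatorname{sg}(\mathbf C)$ is the sign of the permutation that rearranges $(|C_i|-i)_i$ into $(\lambda_i-i)_i$, and is $0$ if there is no such permutation.

For a ballot tuple, the numbers $|C_i|-i$ strictly decrease. So $\operatorname{sg}(\mathbf C)$ is $1$ if $|C_i|=\lambda_i$ for all $i$, and is $0$ otherwise. It remains to cancel the other tuples.

Given a non-ballot tuple, take the largest $k$ for which (3) fails, and then the least failing $i$. Write

$$C_i=X\sqcup X',\qquad C_{i+1}=Y\sqcup Y',$$

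where $X$ and $Y$ consist of the elements less than $k$. Since (3) holds at $k+1$, we have

$$k\notin X',\qquad |Y'|=|X'|+1 .$$

Replacing $X$ and $Y$ by arbitrary subsets of $\{1,\dots,k-1\}$ does not change $(k,i)$. So the non-ballot tuples split into classes in which $X$ and $Y$ vary freely and everything else is fixed.

Fix one class. The elements of $X'$ are at least $k+1$ and those of $Y$ are at most $k-1$. By Lemma 3(1),

$$U_{C_{i+1}}U_{C_i}=U_{Y'}U_YU_{X'}U_X=U_{Y'}U_{X'}\,U_YU_X .$$

Also,

$$|C_i|-i=|X|+(|X'|-i),\qquad |C_{i+1}|-(i+1)=|Y|+(|X'|-i).$$

So on this class $\operatorname{sg}(\mathbf C)=f(|X|,|Y|)$ for a function with $f(d,d')=-f(d',d)$. Apart from fixed factors on the left and right, the class contributes

$$\sum_{d,d'}f(d,d')\,H^{<k}_{d'}H^{<k}_d .$$

This is zero by Lemma 3(3). ∎

## 4. The surviving terms are the LR fillings

If $u=(p,k)$, the cells strictly between $u-n$ and $u$ are the $(q,k)$ with $q>p$ and the $(q,k-1)$ with $q<p$. So the two types of triple have a single description:

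> The triples are the $(u,v,u-n)$ in the diagram with $u-n<v<u$ and $\operatorname{row}(u)\succ_\delta\operatorname{row}(v)$.

Every filling of shape $\delta/\gamma$ determines a sequence of steps from $\gamma$ to $\delta$, called its *growth*. Add the non-basement cells in decreasing order of their entries, and add cells with equal entries in increasing order. Since rows weakly decrease, each cell is added at the end of its row.

**Lemma 5.** A filling is semistandard if and only if every step of its growth is legal.

*Proof.* Fix rows $p\succ_\delta q$. Consider the triples $(u,v,u-n)$ with $u$ in row $p$ and $v$ in row $q$. If row $p$ at some time ends at a cell $u-n$ and is behind row $q$, then $u$ belongs to the diagram of $\delta$, because $p$ finishes ahead.

Suppose $v$ is not a basement cell. Then $T(u)\le T(v)\le T(u-n)$ says exactly that, when $v$ is added, $u-n$ is present and $u$ is not. So a coinversion of this kind exists if and only if $q$ overtakes $p$ at some step.

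Suppose $v$ is a basement cell. Then the same inequalities say exactly that $b_p>b_q$ and that $u-n$ is the last basement cell of row $p$. So a coinversion of this kind exists if and only if $b_p>b_q$ and $q\succ_\gamma p$.

Hence the two rows contain no coinversion if and only if

$$q\text{ never overtakes }p,\quad\text{and}\quad b_p<b_q\text{ if }q\text{ starts ahead of }p.\tag{$*$}$$

If $(*)$ holds, any overtaking between the two rows is made by $p$, and occurs only if $q$ starts ahead. It is therefore legal.

Conversely, suppose all overtakings between the two rows are legal. They are then all made by the same row, so there is at most one. If there is one, it is made by $p$, which finishes ahead. This gives $(*)$. ∎

Two non-basement cells $u,v$ with $u-n<v<u$ lie in different rows, and they always belong to a triple:

- **Case I:** $\operatorname{row}(u)\succ_\delta\operatorname{row}(v)$. The triple is $(u,v,u-n)$.
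- **Case II:** $\operatorname{row}(v)\succ_\delta\operatorname{row}(u)$. The triple is $(v+n,u,v)$. The cell $v+n$ exists because the row of $v$ ends beyond $u$.

In either case, $T(u)=T(v)$ would make the triple a coinversion. So in a semistandard filling,

$$\text{distinct non-basement cells with equal entries differ by at least }n.\tag{4}$$

In particular, no entry is repeated in a column.

For a semistandard filling $T$ with entries in $\{1,\dots,r\}$, let $C_i$ be the set of columns containing the entry $r+1-i$, and put $\mathbf C(T)=(C_1,\dots,C_r)$. The growth of $T$ visits the columns of $C_1$ in increasing order, then those of $C_2$, and so on. Conversely, any sequence of steps of this form is the growth of the filling that has $r+1-i$ in the cells of its $i$th batch. Lemma 5 therefore gives

$$[P_\delta]\,U_{\mathbf C}P_\gamma=\#\{T\text{ semistandard of shape }\delta/\gamma:\ \mathbf C(T)=\mathbf C\},\tag{5}$$

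where $[P_\delta]$ extracts the coefficient of $P_\delta$.

**Lemma 6.** The column word of such a filling $T$ is contre-lattice if and only if $\mathbf C(T)$ is ballot.

*Proof.* Condition (3) is the contre-lattice condition for prefixes made of whole columns. This proves one direction.

Assume (3), and fix $1\le m<r$. Let $u_1>u_2>\cdots$ be the cells containing $m$, and let $v_1>v_2>\cdots$ be those containing $m+1$. By (3), whenever $u_j$ exists, $v_j$ exists and lies in the same column or further right. Thus $v_j>u_j-n$. We must show that $v_j>u_j$.

Call $j$ *bad* if $v_j<u_j$. For bad $j$, the pair $u_j,v_j$ falls under Case I or Case II above.

In Case I, the triple $(u_j,v_j,u_j-n)$ forces $T(u_j-n)<m+1$, so $T(u_j-n)=m$. By (4),
$$u_{j+1}=u_j-n\qquad\text{and}\qquad v_{j+1}\le v_j-n<u_{j+1}.$$
So $j+1$ is bad.

In Case II, the triple $(v_j+n,u_j,v_j)$ forces $T(v_j+n)>m$, so $T(v_j+n)=m+1$. Then $j>1$, and by (4),
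$$v_{j-1}=v_j+n\qquad\text{and}\qquad u_{j-1}\ge u_j+n>v_{j-1}.$$
So $j-1$ is bad.

The least bad index, if there is one, is therefore in Case I. If $j$ is in Case I, then so is $j+1$. For otherwise $u_{j+1}=u_j-n$ and $v_{j+1}=v_j-n$, so both pairs would occupy the same two rows and would be in the same case. A single bad index thus produces infinitely many, which is impossible. ∎

**Proof of Theorem 1(a) and (b).** By Proposition 4 and (5), $[P_\delta]\,s_\lambda P_\gamma$ counts the semistandard fillings of shape $\delta/\gamma$ and content $\lambda^*$ whose tuple is ballot. By Lemma 6, this number is $N^b_\lambda(\delta/\gamma)$. Taking $P_\gamma=\mathcal A_\gamma$ gives (a), and taking $P_\gamma=\kappa_{\gamma^*}$ gives (b). ∎

## 5. Quasisymmetric Schur functions

**Proof of Theorem 1(c).** For the decreasing basement, adding $(p,k)$ is legal exactly when no row below $p$ has length $k$. So a legal step in column $k$ ending at $\delta$ exists if and only if $\delta$ has a part equal to $k$. That step is unique, and it is undone by decreasing the last such part by one. This is the operation $\mathrm{rem}_k$ of [HLMW].

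Whether $\mathrm{rem}_k\delta$ is defined depends only on $\delta^+$, and so does $(\mathrm{rem}_k\delta)^+$. Now undo a growth one step at a time. It follows that there is at most one semistandard filling with a given outer shape $\delta$ and tuple $\mathbf C$. Its existence, and the composition $\gamma^+$ given by its inner shape, depend only on $\delta^+$ and $\mathbf C$. By Lemma 6, being an LR filling of content $\lambda^*$ depends only on $\mathbf C$.

An equivalence class is specified by $\beta=\delta^+$ and $\mathbf C$. Hence $\gamma^+$ is constant on the class, and the class contains exactly one filling for each outer shape $\delta$ with $\delta^+=\beta$. By part (a),

$$\mathcal S_\alpha s_\lambda=\sum_\delta\Big(\sum_{\gamma^+=\alpha}N^b_\lambda(\delta/\gamma)\Big)\mathcal A_\delta=\sum_\delta C^{\delta^+}_{\alpha\lambda}\mathcal A_\delta=\sum_\beta C^\beta_{\alpha\lambda}\,\mathcal S_\beta .\qquad∎$$

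This completes the proof of Theorem 1.

## 6. An extension to permuted basements

Sections 3 and 4 apply to any basement $b$ and any basis $(P_\gamma)$, with $P_\gamma$ homogeneous of degree $|\gamma|$, for which Lemma 2 holds.

For $\sigma\in S_n$, the *permuted-basement atom* $\mathcal A^\sigma_\gamma$ is the generating function of the fillings of the diagram of $\gamma$ that have $\sigma(p)$ in cell $(p,0)$, weakly decreasing rows of positive integers, and no coinversion. Column $0$ does not contribute to the weight.

We use two results of Alexandersson [Al], the propositions "Triangularity" and "Basement permuting operators", with both Macdonald parameters set to zero.

- For fixed $\sigma$, the $\mathcal A^\sigma_\gamma$ form a basis.
- Suppose $\sigma(p)=i$ and $\sigma(q)=i+1$, and let $\sigma'$ be $\sigma$ with these two values exchanged. Put $D=\pi_i$ if $p<q$, and $D=\theta_i$ if $p>q$. Then

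$$D\mathcal A^\sigma_\gamma=\begin{cases}\mathcal A^{\sigma'}_\gamma&\text{if }p\succ_\gamma q,\\0&\text{otherwise.}\end{cases}\tag{6}$$

**Theorem 7.** For the basement $b_p=2n+1-\sigma(p)$,
$$\mathcal A^\sigma_\gamma\,s_\lambda=\sum_\delta N^b_\lambda(\delta/\gamma)\,\mathcal A^\sigma_\delta .$$

*Proof.* It suffices to prove Lemma 2 for $P_\gamma=\mathcal A^\sigma_\gamma$. Call $(p,q)$ an *inversion* of $(\sigma,\gamma)$ if $p\succ_\gamma q$ and $\sigma(p)>\sigma(q)$. Then $\delta=\gamma+\epsilon$ lies in $V_d(\gamma)$ exactly when $p\succ_\delta q$ for every such inversion.

Fix $\gamma$ and use induction on the number of inversions. Passing from $\sigma$ to $\sigma'$ when $p\succ_\gamma q$ creates the single inversion $(p,q)$. It therefore adds the single condition $p\succ_\delta q$. By (6), applying $D$ turns the claim for $\sigma$ into the claim for $\sigma'$.

Suppose there are no inversions. Then
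$$\mathcal A^\sigma_\gamma=\prod_px_{\sigma(p)}^{\gamma_p}.$$
Indeed, every row is constant, by induction on its label. An entry smaller than the label would equal the value of a constant row ahead of it, and would form a coinversion with that row.

It remains to show that $\mathcal A^\sigma_\delta=\prod_px_{\sigma(p)}^{\delta_p}$ for every $\delta=\gamma+\epsilon$. The corresponding formula holds for the labelling that has no inversions with respect to $\delta$. Move from that labelling to $\sigma$ by a shortest sequence of exchanges of consecutive values. Each exchange involves rows with $\sigma$-labels in the opposite order, so the rows $p,q$ currently labelled $i,i+1$ satisfy $p\succ_\delta q$ and $q\succ_\gamma p$. If $p<q$, this forces $\delta_p=\delta_q$. If $p>q$, it forces $\delta_p=\delta_q+1$. In both cases (2) shows that $D$ acts on the current monomial as $s_i$. By (6), the formula persists through each exchange. ∎
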